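\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\def\fl#1{\left\lfloor#1\right\rfloor}
\def\cl#1{\left\lceil#1\right\rceil}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\def\la{\lambda}

\begin{document}

\title[The truncated Dwork lemma]{A short proof of the truncated Dwork lemma
for exponentials of power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The truncated Dwork lemma of Krattenthaler and M\"uller gives a lower bound
for the $p$-adic valuations of the coefficients of $\exp(S(z))$, together
with a congruence for the normalised coefficients. We give a short,
self-contained proof. The series which obey the bound form a ring, and,
modulo $p$ in this ring, $\exp(S(z))$ is an integral series times the
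exponential of a single monomial. The bound and the congruence are read off
from this at the same time. The argument also yields necessary and sufficient
conditions for both conclusions, and a short proof of the companion theorem
for $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Suppose that a finitely generated group $\Gamma$ has $s_n$ subgroups
of index $n$ and $h_n$ homomorphisms to the symmetric group of degree $n$.
Then the series
\begin{equation}\label{eq:SH}
S(z)=\sum_{n\ge1}\frac{s_n}{n}z^n
\quad\text{and}\quad
H(z)=\sum_{n\ge0}\frac{h_n}{n!}z^n
\quad\text{satisfy}\quad H(z)=\exp\big(S(z)\big);
\end{equation}
see \cite[Prop.~1]{DM}. Congruences among the $s_n$ can force $h_n$ to have
a large $p$-adic valuation $v_p(h_n)$. The first example is due to Chowla,
Herstein, and Moore \cite{CHM}, who treated the group of order $2$. For the
group of prime order $p$ one has
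\[
v_p(h_n)\ge\fl{\frac np}-\fl{\frac n{p^2}},
\]
a result with several proofs, whose history is told in \cite[Sec.~1]{KM}.
Katsurada, Takegahara, and Yoshida \cite{KTY} went on to finite Abelian
$p$-groups of rank at most~$2$.

The groups can be forgotten: from now on $s_1,s_2,\dots$ are arbitrary
elements of $\Q_p$, and $h_0,h_1,\dots$ are defined by \eqref{eq:SH}. The
lemma of Dieudonn\'e and Dwork \cite{Die,Dw} states that
\begin{equation}\label{eq:dwork}
H(z)\in\Z_p[[z]]\quad\Longleftrightarrow\quad S(z^p)-pS(z)\in p\Z_p[[z]].
\end{equation}
Krattenthaler and M\"uller \cite[Theorem~2]{KM} found out what survives if the
condition on the right is imposed only in degrees below $p^l$, with milder
conditions in higher degrees. Their result, Theorem~\ref{thm:main} below, led
them to sharp bounds for finite Abelian $p$-groups of any rank. For these
groups see also Takegahara \cite{T1,T2}.

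The proof in \cite{KM} applies \eqref{eq:dwork} to a reference series, and
then expands $h_n/n!$ as a sum over partitions. The main work is to bound the
valuation of each summand by a chain of floor-function inequalities, and to
determine when equality can occur. More recently, Kallat \cite{Kal} has
studied the case $s_n\in\{0,1\}$ by means of the Euler product
$H(z)=\prod_i(1-z^i)^{-c_i}$. There the dominant terms of the expansion are the
solutions of a knapsack problem, which is analysed by exchange arguments. We
know of no proof of Theorem~\ref{thm:main} in full generality other than the
original one.

In the proof given here there is no sum over partitions and no optimisation,
and \eqref{eq:dwork} is not assumed. The point is that the bound to be proved
says that $H(z)$ belongs to a certain \emph{ring} $R$. It may therefore be
checked one factor at a time. Moreover, all the unwanted terms of high degree
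can be collected into one factor $\exp(pF)$ with $F\in R$, and such a factor
is congruent to $1$ modulo $pR$, whatever $F$ may be.

The individual tools are classical. Splitting off an integral series goes back
to \cite{KTY} and \cite{KM}. We take for it a finite Euler product; the use of
Euler products to detect integrality is familiar from the theory of Gauss and
Dold congruences \cite{BGW}, and its use for valuations of $h_n$ appears in
\cite{Kal}. The ring $R$ is a variant of the ring of Hurwitz, or divided
power, series (cf.\ \cite[\S3]{BO}). The congruence $\exp(pF)\equiv1$ is a
standard step in the proof of \eqref{eq:dwork}, where it is used in
$\Z_p[[z]]$. Finally, the sign in the theorem comes from Wilson's theorem, as
it does in \cite{KM}.

Section~\ref{sec:main} contains the theorem and its complete proof. The two
remaining sections are by-products. In Section~\ref{sec:iff} we run the
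argument backwards and obtain necessary and sufficient conditions, which were
not sought in \cite{KM}. In Section~\ref{sec:two} a change of ring gives the
companion result \cite[Theorem~6]{KM} for $p=2$. We do not discuss the
variants in \cite[Sec.~3]{KM}. References to \cite{KM} follow the arXiv
version.

\section{$p$-Divisibility of coefficients in exponentials of power series}
\label{sec:main}

\noindent Throughout, $p$ is a prime, $l$ is a positive integer, and $q=p^l$.
A congruence modulo~$p$ means that the difference of its two sides lies in
$p\Z_p$. We set $s_x=0$ if $x$ is not an integer. For $n\ge1$, let $e=e(n)$ be
the least \emph{positive} integer with $n/p^e<q$, and put
\[
\la_n=s_n-s_{n/p^e}.
\]
The proof of the theorem uses one elementary fact about factorials, which we
postpone to Lemma~\ref{lem:wilson}.

\begin{theorem}[Krattenthaler and M\"uller]\label{thm:main}
Let $S(z),H(z)\in\Q_p[[z]]$ be as in \eqref{eq:SH}, and let $m$ be an integer
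with $0\le m<l$. Suppose that
\begin{gather}
S(z^p)-pS(z)\in p\Z_p[z]+z^q\Q_p[[z]],\label{eq:A}\\
\mu:=p^{-m}(s_q-s_{q/p})\in\Z_p,\label{eq:B}
\end{gather}
and that, for all $n>q$,
\begin{equation}\label{eq:C}
v_p(\la_n)\ge v_p(n)-(l-m)\fl{\frac nq}
-\frac{p^{\fl{\log_pn}-l}-1}{p-1}+1.
\end{equation}
Then, for all $n\ge0$,
\begin{equation}\label{eq:bound}
v_p(h_n)\ge E(n):=\sum_{s=1}^{l-1}\fl{\frac n{p^s}}-(l-m-1)\fl{\frac nq},
\end{equation}
and the quotients $Q_n=h_n/p^{E(n)}$ satisfy
\begin{equation}\label{eq:cong}
Q_n\equiv(-1)^l\mu\,Q_{n-q}\pmod p\qquad(n\ge q).
\end{equation}
If $\mu\not\equiv0\pmod p$, then equality holds in \eqref{eq:bound} whenever
$q$ divides $n$.
\end{theorem}

\begin{remarks}
(1) This is \cite[Theorem~2]{KM} with the same hypotheses and conclusions. In
\cite{KM}, the analogue of \eqref{eq:A} also displays the coefficient of
$z^q$, which is no restriction, and $\la_n$ is defined by cases. The case
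$\la_n=s_n$, which occurs for $n/p^{v_p(n)}\ge q$, is covered by our
convention on $s_x$.

\medskip
(2) The theorem contains the implication ``$\Leftarrow$'' of
\eqref{eq:dwork}. Indeed, if we alter the $s_n$ with $n\ge q$ so that
$\la_n=0$, then \eqref{eq:bound} gives $h_n/n!\in\Z_p$ for $n<q$, and $l$ is
arbitrary. Any proof must therefore quote or reprove this implication. We
reprove it in the course of Step~2.
\end{remarks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We always write $n=aq+r$ with $0\le r<q$, and we put
\[
d_n=p^{(l-m)a}\,a!\,.
\]
Since $a!\,a'!$ divides $(a+a')!$, and since $l>m$, we have
\begin{equation}\label{eq:d}
d_id_j\mid d_{i+j}\qquad\text{and}\qquad p^a\mid d_n.
\end{equation}
By the first relation,
\[
R=\bigg\{\sum_{n\ge0}u_n\frac{z^n}{d_n}\;:\;u_n\in\Z_p\bigg\}
\]
is a ring. It contains $\Z_p[[z]]$. Write $H(z)=\sum_n U_nz^n/d_n$.
Lemma~\ref{lem:wilson} shows that $Q_n=\omega_nU_n$, where the $\omega_n$ are
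$p$-adic units with $\omega_n\equiv(-1)^l\omega_{n-q}\pmod p$. Thus
\eqref{eq:bound} and \eqref{eq:cong} together say that
\begin{equation}\label{eq:goal}
H\in R\qquad\text{and}\qquad U_n\equiv\mu\,U_{n-q}\pmod p\quad(n\ge q).
\end{equation}

\medskip
\noindent{\sc Step 1: The hypotheses.}
Put $\gamma_n=d_n\la_n/n$. We claim that
\begin{equation}\label{eq:gamma}
\gamma_n\in\Z_p\quad(n<q),\qquad
\gamma_q=\mu\in\Z_p,\qquad
\gamma_n\in p\Z_p\quad(n>q).
\end{equation}
For $n\le q$ we have $e=1$, and the coefficient of $z^n$ in $S(z^p)-pS(z)$ is
$-p\la_n/n$. So the first two assertions are \eqref{eq:A} and \eqref{eq:B}.
For $n\ge q$ we have $e-1=\fl{\log_pn}-l$, and hence
\begin{equation}\label{eq:ae}
a\ge p^{e-1}\ge e.
\end{equation}
The term $(p^{e-1}-1)/(p-1)$ in \eqref{eq:C} is the valuation of
$(p^{e-1})!$, so it is at most $v_p(a!)$. This gives the third assertion.

\medskip
\noindent{\sc Step 2: A factorisation.}
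Define $b_1,b_2,\ldots\in\Q_p$ recursively by
\begin{equation}\label{eq:b}
s_n=nb_n+\sum_{i\mid n,\ i<\min(n,q)}ib_i.
\end{equation}
On taking logarithms, one sees that this means
\begin{equation}\label{eq:fact}
H(z)=P(z)\exp\bigg(\sum_{n\ge q}b_nz^n\bigg),
\qquad\text{where}\quad P(z)=\prod_{i<q}(1-z^i)^{-b_i}.
\end{equation}
As $n/p^e<q$, we have $s_{n/p^e}=\sum ib_i$, summed over those $i=n/j$ for
which $j\mid n$ and $p^e\mid j$. (The sum is empty if $p^e\nmid n$.) We
subtract this from \eqref{eq:b} and divide by $n$, to get
\begin{equation}\label{eq:key}
\frac{\la_n}{n}=b_n+
\sum_{\substack{j\mid n,\ p^e\nmid j\\ n/j<\min(n,q)}}\frac{b_{n/j}}{j}.
\end{equation}
If $n<q$, then $e=1$, so every $j$ in this sum is a $p$-adic unit, and
$b_n\in\Z_p$ by induction. It follows that $P(z)\in\Z_p[[z]]$, because the
polynomials $\binom xk$ map $\Z$ to $\Z$ and therefore, by continuity, $\Z_p$
to $\Z_p$. If $n\ge q$, then $v_p(j)<e\le v_p(d_n)$ by \eqref{eq:ae} and
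\eqref{eq:d}. Multiplying \eqref{eq:key} by $d_n$, we find that
\begin{equation}\label{eq:bgamma}
d_nb_n\equiv\gamma_n\pmod p\qquad(n\ge q).
\end{equation}

\medskip
\noindent{\sc Step 3: Reduction modulo $pR$.}
By \eqref{eq:gamma} and \eqref{eq:bgamma}, we have
$\sum_{n\ge q}b_nz^n=\mu z^q/d_q+pF$ for some $F\in R$ without constant term.
Since $R$ is a ring and $v_p(k!)<k$ for $k\ge1$,
\[
\exp(pF)=1+\sum_{k\ge1}\frac{p^k}{k!}F^k\in1+pR;
\]
here only finitely many $k$ contribute to each coefficient. Also
$\exp(\mu z^q/d_q)=\sum_c\mu^cz^{cq}/d_{cq}\in R$. Hence all factors in
\eqref{eq:fact} lie in $R$, so that $H\in R$, and
\[
H(z)\equiv P(z)\sum_{c\ge0}\mu^c\frac{z^{cq}}{d_{cq}}\pmod{pR}.
\]
Let $P_i$ be the coefficient of $z^i$ in $P(z)$. Comparing coefficients of
$z^n/d_n$, we obtain
\begin{equation}\label{eq:U}
U_n\equiv\sum_{c=0}^a\frac{d_n}{d_{cq}}\,\mu^cP_{n-cq}\equiv\mu^aP_r\pmod p,
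\end{equation}
since $d_n=d_{aq}$, while $p$ divides $d_n/d_{cq}$ for $c<a$ by \eqref{eq:d}.
This proves \eqref{eq:goal}. The last assertion of the theorem follows from
\eqref{eq:cong} and $Q_0=1$.
\end{proof}

\begin{lemma}\label{lem:wilson}
For $n\ge0$ we have
\[
n!=p^{\fl{n/p}+\dots+\fl{n/p^l}}\,\fl{n/q}!\;\omega_n,
\]
where $\omega_n$ is an integer prime to $p$, and
$\omega_{n+q}\equiv(-1)^l\omega_n\pmod p$.
\end{lemma}

\begin{proof}
Let $\pi(x)$ be the product of the positive integers up to $x$ that are prime
to $p$. Using $x!=p^{\fl{x/p}}\fl{x/p}!\,\pi(x)$ repeatedly, we get the formula
with $\omega_n=\prod_{s=0}^{l-1}\pi(\fl{n/p^s})$. By Wilson's theorem,
$\pi(x+p^t)\equiv(-1)^{p^{t-1}}\pi(x)\equiv-\pi(x)\pmod p$ for $t\ge1$. So
replacing $n$ by $n+q$ multiplies each of the $l$ factors by $-1$ modulo $p$.
\end{proof}

\section{Necessary and sufficient conditions for $p$-divisibility}
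\label{sec:iff}

\noindent The hypotheses of Theorem~\ref{thm:main} entered the proof only
through \eqref{eq:gamma}. We now show that \eqref{eq:gamma} is exactly what is
needed, and that the bound by itself has a criterion of the same shape as
\eqref{eq:dwork}. We keep the notation of Section~\ref{sec:main}, so that
\[
\gamma_n=p^{(l-m)\fl{n/q}}\,\fl{n/q}!\;\frac{s_n-s_{n/p^e}}{n}.
\]

\begin{theorem}\label{thm:iff}
Let $S(z),H(z)\in\Q_p[[z]]$ be as in \eqref{eq:SH}, and let $0\le m<l$.

{\em (i)} The bound \eqref{eq:bound} holds for all $n$ if and only if
$\gamma_n\in\Z_p$ for all $n\ge1$.

{\em (ii)} The bound \eqref{eq:bound} and the congruence \eqref{eq:cong} both
hold throughout if and only if $\gamma_n\in\Z_p$ for $n\le q$ and
$\gamma_n\in p\Z_p$ for $n>q$.
\end{theorem}

\begin{proof}
The identities \eqref{eq:fact} and \eqref{eq:key} need no hypotheses. By
\eqref{eq:key}, the $\gamma_n$ with $n<q$ all lie in $\Z_p$ if and only if the
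$b_n$ with $n<q$ do, and then \eqref{eq:bgamma} holds. We may therefore replace
$\gamma_n$ by $d_nb_n$ in both criteria. Put $F_i=(1-z^i)^{-b_i}$ for $i<q$ and
$F_i=\exp(b_iz^i)$ for $i\ge q$, and let $H^{(n)}=\prod_{i<n}F_i$. Then
\begin{equation}\label{eq:tri}
H(z)=H^{(n)}(z)+b_nz^n+O(z^{n+1}).
\end{equation}

(i) The bound means that $H\in R$. If $d_ib_i\in\Z_p$, then $F_i\in R$. For
$i<q$ we saw this in Step~2. For $i\ge q$ it follows from
$d_i^{\,k}\,k!\mid d_{ik}$, which holds because $(ck)!/(c!^k\,k!)$, for
$c=\fl{i/q}\ge1$, counts the partitions of a set into $k$ blocks of size $c$.
So the condition is sufficient. Conversely, let $H\in R$, and assume
inductively that $d_ib_i\in\Z_p$ for $i<n$. Then $H^{(n)}\in R$, and
\eqref{eq:tri} gives $d_nb_n\in\Z_p$.

(ii) Sufficiency was proved in Steps~2 and~3. Conversely, suppose that
\eqref{eq:goal} holds. By (i), all $d_ib_i$ and $\mu=\gamma_q$ lie in $\Z_p$.
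Let $n>q$, and assume inductively that $d_ib_i\in p\Z_p$ for $q<i<n$. Then
Step~3 applies to $H^{(n)}$, with the same $\mu$. Hence the congruence
$U_n\equiv\mu U_{n-q}$ holds for $H^{(n)}$ as well as for $H$. By
\eqref{eq:tri}, the two right-hand sides are equal and the two left-hand sides
differ by $d_nb_n$. Therefore $d_nb_n\in p\Z_p$.
\end{proof}

\section{$2$-Divisibility in the exceptional case}\label{sec:two}

\noindent For $p=2$, Krattenthaler and M\"uller have a second theorem
\cite[Theorem~6]{KM}, in which the terms of degrees $q$ and $2q$ interact. As
in their proof, we deal with these two terms by applying
Theorem~\ref{thm:main} to the exponential of a quadratic polynomial. All other
terms of degree above $q$ again disappear modulo $2R$. Below, $\chi(n>2q)$ is
$1$ if $n>2q$ and $0$ otherwise.

\begin{theorem}[Krattenthaler and M\"uller]\label{thm:two}
Let $p=2$ and $l\ge2$, and let $S(z),H(z)\in\Q_2[[z]]$ be as in \eqref{eq:SH}.
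Suppose that \eqref{eq:A} holds, that
\[
\alpha=2^{1-l}(s_q-s_{q/2})\qquad\text{and}\qquad\nu=2^{2-l}(s_{2q}-s_q)
\]
lie in $\Z_2$ and are congruent modulo $2$, and that, for all $n>q$ with
$n\ne2q$,
\begin{equation}\label{eq:C2}
v_2(\la_n)\ge v_2(n)-\fl{\frac nq}-2^{\fl{\log_2n}-l}
+\cl{\frac n{4q}}+1+\chi(n>2q).
\end{equation}
Then, for all $n\ge0$,
\begin{equation}\label{eq:bound2}
v_2(h_n)\ge E^*(n):=\sum_{s=1}^{l-1}\fl{\frac n{2^s}}
+\fl{\frac n{2q}}-\fl{\frac n{4q}},
\end{equation}
and the quotients $Q^*_n=h_n/2^{E^*(n)}$ satisfy
$Q^*_n\equiv\nu\,Q^*_{n-4q}\pmod 2$ for $n\ge4q$.

Suppose in addition that $\nu$ is odd, and put
$\beta=2\alpha+\nu=2^{2-l}(s_{2q}-s_{q/2})$. Then \eqref{eq:bound2} is an
equality for $n\equiv0,q\pmod{4q}$. If $\beta\equiv1\pmod4$, it is an equality
for $n\equiv2q$ and strict for $n\equiv3q\pmod{4q}$. If $\beta\equiv3\pmod4$,
these last two classes change roles.
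\end{theorem}

\begin{remark}
In the statement of \cite[Theorem~6]{KM}, the two alternatives at the end are
printed in the opposite order; the proof given there leads to the order above.
As a check, the Klein four-group has $(s_1,s_2,s_4,s_8)=(1,3,1,0)$, so that
$\beta=-3$ for $l=2$, and $h_8=2^5\cdot1325$ attains the bound.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Write $n=aq+r$ as before, and let $c=\fl{a/4}$. We define $R$ and $U_n$ as in
Section~\ref{sec:main}, but with
\[
d_n=2^{a-\fl{a/2}+c}\,a!\,,\qquad\text{so that}\qquad
v_2(d_n)=a+2c+v_2(c!).
\]
The second formula shows that \eqref{eq:d} remains true, with divisibility
taken in $\Z_2$. So $R$ is a ring, and Step~2 applies unchanged. By
Lemma~\ref{lem:wilson}, $Q^*_n=\omega_nU_n$ with $\omega_n$ odd.

Condition \eqref{eq:C2} gives $d_n\la_n/n\in2\Z_2$ for $n>q$, $n\ne2q$, as
soon as we know that
\[
2c+v_2(c!)+\cl{\frac n{4q}}+\chi(n>2q)\ge2^{e-1}.
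\]
For $a\le3$, both sides equal $1+\chi(n>2q)$. For $a\ge4$, we have
$c\ge t:=2^{e-3}$ by \eqref{eq:ae}, and the left-hand side is at least
$2t+(t-1)+t+1=2^{e-1}$. With $y=z^q/2$, the terms $\la_nz^n/n$ for $n=q$ and
$n=2q$ are $\alpha y$ and $\beta y^2/2$. Hence Step~2 yields
\[
H(z)=P(z)\exp\left(\alpha y+\beta y^2/2\right)\exp(2F),
\]
with $P(z)\in\Z_2[[z]]$, and with $F\in R$ without constant term.

Theorem~\ref{thm:main} with $(p,l,m)=(2,2,0)$ applies to the series
$\alpha y+\beta y^2/2$ in the variable~$y$. Indeed, \eqref{eq:A} holds since
$\alpha\equiv\beta\pmod2$, the number $\mu$ is $-\beta$, and for $n>4$ the
right-hand side of \eqref{eq:C} is at most $v_2(n)+1-2\fl{n/4}\le0$. We
conclude that
\[
\exp\left(\alpha y+\beta y^2/2\right)
=\sum_{a\ge0}2^{\fl{a/2}-\fl{a/4}}G_a\frac{y^a}{a!}
=\sum_{a\ge0}G_a\frac{z^{aq}}{d_{aq}},
\]
where $G_a\in\Z_2$, and $G_a\equiv\beta G_{a-4}\equiv\nu G_{a-4}\pmod2$ for
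$a\ge4$. Step~3, with $G_a$ in place of $\mu^a$, now gives $H\in R$ and
\[
Q^*_n\equiv U_n\equiv G_aP_r\pmod2.
\]
This proves the bound and the congruence. The assertions on equality follow
from $P_0=1$ and the values
\[
G_0=1,\qquad G_1=\alpha,\qquad G_2=\frac{\alpha^2+\beta}{2},\qquad
G_3=\alpha\,\frac{\alpha^2+3\beta}{2},
\]
because $\alpha$ is odd and $\alpha^2\equiv1\pmod4$ when $\nu$ is odd.
\end{proof}

\end{document}
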